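\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Ga{\Gamma}
\def\D{\Delta}
\def\no{\noindent}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\End}{{\rm End}}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Orbits of linear groups and blocks of small defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 5$ be a prime and $G$ a finite group with $O_p(G)=1$ and $|G|_p=p^n$. In 1992 Espuelas and Navarro asked whether $G$ must have a $p$-block of defect at most $n/2$. We show that the answer is negative for every $p$, but positive for all $p$-soluble groups. The bound previously known for soluble groups was $3n/5$. The positive result comes from a sharp theorem on the $p$-parts of orbit lengths of $p$-soluble linear groups.
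\end{abstract}

\maketitle

\section{Introduction}

Questions about characters and blocks of finite groups often reduce, through Clifford theory, to questions about orbits of linear groups. A prototype is Passman's theorem \cite{Pas} that a $p$-group $P$ acting faithfully on a finite vector space of order prime to $p$ has an orbit of length at least $|P|^{1/2}$. Later results of this kind can be found in \cite{MW, MoW}, and a recent one underlies Zhang's proof of Gluck's conjecture \cite{Zh}. If the acting group is not a $p$-group, however, a long orbit need not have length divisible by $p$. Giudici, Liebeck, Praeger, Saxl and Tiep \cite{GLPST} studied the extreme case of the $p$-{\it exceptional} groups, the subgroups of $GL_d(p)$ of order divisible by $p$ whose orbits all have $p'$-length. Their starting point is that the space is then covered by the fixed spaces of elements of order $p$. For a primitive group this can usually be refuted by counting, while for an imprimitive group it leads to the action of a permutation group on subsets.

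Here we transfer this method to characteristic different from $p$ and apply it to a problem in block theory. Write $|G|_p=p^{\nu(G)}$. Espuelas and Navarro \cite{EN} proved that a group $G$ of odd order with $O_p(G)=1$ has a $p$-block of defect at most $\nu(G)/2$. This fails for $\AAA_7$ with $p=2$, and they raised the following question (see also \cite{Y}).

\medskip
\no {\bf Question } If $p\ge5$ and $G$ is a finite group with $O_p(G)=1$, does $G$ have a $p$-block of defect at most $\nu(G)/2$?

\medskip
The best result in this direction that we know of is due to Yang \cite{Y}, who obtained the bound $3\nu(G)/5$ for soluble $G$. We shall show that the answer is no in general, and yes for $p$-soluble groups. The relevant property of orbits is the following.

\medskip
\no {\bf Definition } An orbit $v^H$ of a finite group $H$ is $p$-{\it large} if $|v^H|_p\ge |H|_p^{1/2}$, that is, if $2\nu(H_v)\le\nu(H)$.

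\medskip
Our result on linear groups comes first.

\begin{theorem}\label{orbit}
Let $p\ge5$ be a prime, $V$ a finite vector space over a prime field, and $H\le GL(V)$ an irreducible $p$-soluble group with $O_p(H)\ne1$. Then every subgroup of $H$ has a $p$-large orbit on $V$.
\end{theorem}

On adjoining scalars, one sees that this applies to every irreducible $p$-soluble subgroup of $GL_d(q)$ with $q\equiv1\bmod p$. The theorem is false for $p=3$ (Remark \ref{three}).

Its proof needs a fact about permutation groups. For soluble groups this is a known consequence of a theorem of Gluck (see \cite[Corollary 5.7]{MW}), and the general case is close to results in \cite{Dol, Ser}.

\begin{theorem}\label{subsets}
Let $p\ge5$ be a prime and $X\le \SSS_n$ a $p$-soluble group. Then the stabiliser in $X$ of some subset of $\{1,\ldots,n\}$ is a $p'$-group.
\end{theorem}

The two halves of the answer to the Question are as follows.

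\begin{theorem}\label{blocks}
Let $p\ge5$ be a prime and $G$ a finite $p$-soluble group with $O_p(G)=1$. Then $G$ has a $p$-block of defect at most $\nu(G)/2$.
\end{theorem}

\begin{theorem}\label{counter}
Let $p$ be any prime and let $\varepsilon>0$. There is a finite group $G$ with $O_p(G)=1$ in which every $p$-block has defect greater than
\[
\Big(\frac{p}{2p-1}-\varepsilon\Big)\nu(G).
\]
In particular, the Question has a negative answer for every $p\ge5$.
\end{theorem}

The constant $\frac12$ in Theorem \ref{blocks} cannot be lowered, as was already observed in \cite{EN}. The groups in Theorem \ref{counter} combine cross-characteristic versions of two constructions of $p$-exceptional groups: the one-dimensional semilinear groups of \cite[Lemma 2.7]{GLPST}, and the wreath products of \cite[Lemma 2.5]{GLPST}, with a symmetric group on top. We do not determine the best constant for arbitrary finite groups.

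Theorem \ref{blocks} also gives sharp bounds in terms of degrees and class sizes.

\begin{coroll}\label{degrees}
Let $p\ge5$ be a prime and $G$ a finite $p$-soluble group. There are an irreducible character $\chi$, an irreducible $p$-Brauer character $\varphi$ and a $p$-regular element $x$ of $G$ such that $|G:O_p(G)|_p$ divides each of $\chi(1)^2$, $\varphi(1)^2$ and $|x^G|^2$.
\end{coroll}

Bounds of this type with larger exponents were obtained in \cite{MoW, Y} for soluble groups, the exponent in \cite{Y} being $\frac52$, and in \cite{YQ} for arbitrary groups.

The main difficulty in Theorem \ref{orbit} is caused by field automorphisms of order $p$, whose fixed spaces may really cover the space. We use the covering argument only for linear elements, and thereby reduce to subgroups of $\Ga L_1(q)\wr\SSS_k$. (Field automorphisms are also separated from linear elements in Keller's recent work \cite{Kel} on linear actions of $p$-nilpotent groups.) For these subgroups we use Passman's device of comparing two point stabilisers. It ordinarily controls orders and not $p$-parts, but it does control $p$-parts when one of the points is fixed by a Hall $p'$-subgroup.

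Section \ref{imprim} contains the proof of Theorem \ref{subsets} and the treatment of subgroups of $\Ga L_1(q)\wr\SSS_k$. Sections \ref{c7}--\ref{c9} deal with the constituents of a primitive group, and these are assembled in Section \ref{mainpf}. The results on blocks are proved in Section \ref{ded}. The classification of finite simple groups is used for Theorems \ref{orbit}--\ref{blocks}, but not for Theorem \ref{counter}.

\medskip
{\bf Notation:} All groups are finite. We write $d(B)$ for the defect of a $p$-block $B$. Unless stated otherwise, $p\ge5$ and $q$ is a prime power with $q\equiv1\bmod p$; thus $q=8$ or $q\ge11$. A $1$-space of $\F_q^d$ is a {\it good point} for $X\le PGL_d(q)$ if its stabiliser in $X$ is a $p'$-group. The {\it eigenspaces} of $x\in PGL_d(q)$ are those of a preimage of $x$ over $\overline{\F}_q$. If $x$ has order $p$, such a preimage is diagonalisable and has at most $p$ eigenvalues.

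\section{Preliminaries}\label{prel}

The first lemma is our form of the covering argument of \cite[Lemma 2.4]{GLPST}.

\begin{lemma}\label{cover}
Let $X\le PGL_d(q)$ have exactly $N$ subgroups of order $p$, and suppose that all eigenspaces of its elements of order $p$ have dimension at most $2d/5$. If $N\le\frac25q^{3d/5}$, and in particular if $|X|\le\frac85q^{3d/5}$, then $X$ has a good point.
\end{lemma}

\begin{proof}
Let $x$ have order $p$, with eigenspaces of dimensions $d_j$. Since $(q^t-1)/t$ increases with $t$, the number of nonzero vectors spanning a point fixed by $x$ is at most $\sum_j(q^{d_j}-1)\le\frac52(q^{2d/5}-1)$. All the subgroups of order $p$ together therefore account for at most $q^d-q^{3d/5}<q^d-1$ nonzero vectors. Finally, $N\le|X|/4$.
\end{proof}

\begin{lemma}\label{shift}
Let $U,U'$ be spaces over $\overline{\F}_q$ with $\dim U\ge2$. Let $y$ be the cyclic shift of the factors of $U^{\otimes p}$, and let $y'\in GL(U')$ be diagonalisable. Then each eigenspace of $y\otimes y'$ has at most a quarter of the dimension of $U^{\otimes p}\otimes U'$.
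\end{lemma}

\begin{proof}
It suffices to treat $y$. If $m=\dim U$, then $y$ permutes a basis with $m$ fixed vectors and $(m^p-m)/p$ cycles of length $p$. The proportion in question is thus at most $\frac1p+(1-\frac1p)m^{1-p}\le\frac14$.
\end{proof}

\begin{lemma}\label{simple}
Let $S$ be a non-abelian simple $p'$-group with $p$ dividing $|\Out(S)|$. Then $S$ is of Lie type over a field of order $Q=s^f$, with $s$ prime and $p$ dividing $f$. The Sylow $p$-subgroups of $\Aut(S)$ are conjugate to a cyclic group of field automorphisms, and their image in $\Out(S)$ is central.
\end{lemma}

\begin{proof}
All but the last assertion is in \cite[Theorems 2.5.12 and 7.1.2]{GLS}. Let $\ell$ be the untwisted Lie rank of $S$. As $p$ divides $Q^{p-1}-1$ but not $|S|$, the order formulae give $\ell<p$. The group of outer diagonal automorphisms has order at most $\max(\ell+1,4)\le p$, so it is centralised by every $p$-element. Field automorphisms also commute with graph automorphisms, and the assertion follows.
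\end{proof}

In the next lemma the prime $p$ is arbitrary.

\begin{lemma}\label{blocklem}
Let $N\trianglelefteq G$, and let $b$ be a $p$-block of $N$ with stabiliser $T$ in $G$.

{\rm (i)} If $N$ is a $p'$-group, each block of $G/N$ is a block of $G$ with the same defect.

{\rm (ii)} Every block of $G$ covering $b$ has defect at most $d(b)+\nu(T/N)$.

{\rm (iii)} If $C_G(D)\le N$ for a defect group $D$ of $b$, then only one block of $G$ covers $b$.
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 9.9]{Nav}. Let $B$ cover $b$. Each $\chi\in\Irr(B)$ lies over some $\theta\in\Irr(b)$, and the stabiliser of $\theta$ is contained in $T$. Hence $|G:T|\,\theta(1)$ divides $\chi(1)$, which gives (ii). By Kn\"orr's theorem \cite[Theorem 9.26]{Nav}, $B$ has a defect group containing $D$. In (iii) the centraliser of this defect group lies in $N$, and so $B=b^G$ by \cite[9.19 and 9.20]{Nav}.
\end{proof}

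\section{Imprimitive groups}\label{imprim}

\no {\bf Proof of Theorem \ref{subsets}}

\smallskip
Call a subset {\it good} if its stabiliser is a $p'$-group. A union of good subsets, one for each transitive constituent, is good. So it is enough to show, by induction on $n$, that a transitive $p$-soluble group $X$ has a good subset of size different from $n/2$. We may assume that $p$ divides $|X|$, as otherwise the empty set will do.

Suppose that $X$ has blocks of imprimitivity $\D_1,\ldots,\D_l$ of size $b$, where $1<b<n$. By induction there are subsets $\Ga_i\subseteq\D_i$ of a common size $c\ne b/2$ which are good for the groups induced on the $\D_i$. There is also a subset $\Lambda$ of $\{1,\ldots,l\}$, of size different from $l/2$, which is good for the group induced on the blocks. Put
\[
\Ga=\bigcup_{i\in\Lambda}\Ga_i\ \cup\ \bigcup_{i\notin\Lambda}(\D_i\setminus\Ga_i).
\]
A $p$-element stabilising $\Ga$ stabilises $\Lambda$, hence each $\D_i$, hence each $\Ga_i$, and so is trivial. Moreover $2|\Ga|-n=(2|\Lambda|-l)(2c-b)\ne0$.

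Now let $X$ be primitive, with a minimal normal subgroup $M$. We claim that an element $x$ of order $p$ has at most $n/5$ fixed points. Suppose that it has $n_0>0$ of them, one being $\alpha$. If $M$ is a $p$-group, then $n_0=|C_M(x)|\le n/p$. Otherwise $M$ is a $p'$-group, and we use standard facts on coprime action \cite[\S3E]{Is}. The group $C_M(x)$ is transitive on the fixed points of $x$, so
\[
n/n_0=|M:C_M(x)|\,/\,|M_\alpha:C_{M_\alpha}(x)|.
\]
For a prime $s$, choose $x$-invariant Sylow $s$-subgroups $R_0\le R$ of $M_\alpha$ and $M$. The $s$-part of $n/n_0$ is $|R:C_R(x)|/|R_0:C_{R_0}(x)|\ge1$. Thus $n/n_0$ is an integer. As $n_0\equiv n\not\equiv0\bmod p$, it is at least $p+1$, proving the claim.

It follows that $x$ has at most $9n/25$ cycles, and so stabilises at most $2^{9n/25}$ subsets. There are at most $|X|/4$ subgroups of order $p$, and at most $2^{n-1}$ subsets of size $n/2$. So we are done if
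\begin{equation}\label{permbd}
|X|<2^{16n/25+1}.
\end{equation}
Since $X$ is $p$-soluble and $n\ge p$, it does not contain $\AAA_n$. Hence $|X|<50n^{\sqrt n}$ by \cite[Corollary 1.1]{Mar}, and this gives (\ref{permbd}) for $n\ge144$.

Let $n<144$. If the socle of $X$ is non-abelian, then it is a $p'$-group of index divisible by $p$. The tables in \cite[Appendix B]{DM} leave only $P\Ga L_2(32)$ with $n=33$ and $P\Ga L_2(128)$ with $n=129$, and both satisfy (\ref{permbd}). So let $X\le AGL_m(s)$, with $n=s^m$ and $s$ prime. If $m=1$, any $2$-subset will do. The degrees $4$ and $9$ do not occur, and for $n=25,27,49,64,81,121,125,128$ the full affine group satisfies (\ref{permbd}).

There remain the degrees $n=2^m$ with $3\le m\le5$. Take $m-1$ affinely independent points. An element of order $p$ stabilising this set fixes it pointwise, and so fixes at least $n/4$ points, contrary to the claim. Thus the set is good. \qed

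\medskip
The rest of the section is devoted to the following result.

\begin{thm}\label{monomial}
Let $K$ be a $p$-soluble subgroup of $\Ga L_1(q)\wr\SSS_k$, acting naturally on $\F_q^k$. Then there is a vector $v\in(\F_q^*)^k$ with $2\nu(K_v)\le\nu(K)$.
\end{thm}

We shall choose the coordinates of $v$ modulo $p$-th powers, using the next lemma.

\begin{lemma}\label{colours}
Let $K$ be a $p$-soluble subgroup of $AGL_1(p)\wr\SSS_k$, acting on $\F_p^k$ by affine maps. There is a random element $z$ of $\F_p^k$ such that

{\rm (i)} $2\nu(K_z)\le\nu(K)$ for every value of $z$, and

{\rm (ii)} each coordinate of $z$ takes each value with probability at most $\frac12$.
\end{lemma}

\begin{proof}
The stabiliser in $K$ of an index $i$ induces a subgroup of $AGL_1(p)$ on the $i$-th coordinate, and this subgroup is either transitive or has a fixed point. Let $\D_1$ and $\D_2$ be the sets of indices of the first and second kind. Both are $K$-invariant, so $K$ acts on $\F_p^{\D_1}$ and on $\F_p^{\D_2}$. Choosing a fixed point for one index in each orbit on $\D_2$ and transporting it by $K$, we obtain a $K$-fixed element $o\in\F_p^{\D_2}$. Let $J\trianglelefteq K$ be the kernel of the action on $\D_2$. We write $1_\Lambda$ for the characteristic vector of a set $\Lambda$ of indices.

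We first find $x\in\F_p^{\D_1}$ with
\begin{equation}\label{half}
2\nu(J_x)\le\nu(J).
\end{equation}
A Hall $p'$-subgroup of $J$ fixes a point $x_0\in\F_p^{\D_1}$, namely the average of any one of its orbits. Hence $N=J_{x_0}$ has index $p^e$ in $J$ for some $e$. The kernel of $N$ on $\D_1$ fixes every index and fixes $(x_0,o)$, so it is a $p'$-group. By Theorem \ref{subsets} there is therefore a subset $\Lambda\subseteq\D_1$ whose stabiliser in $N$ is a $p'$-group. Put $x_1=x_0+1_\Lambda$. Then $N_{x_1}$ stabilises $\Lambda$ and so is a $p'$-group, while
\[
|J_{x_1}:N_{x_1}|\le|J:N|=p^e.
\]
Thus $\nu(J_{x_1})\le e=\nu(J)-\nu(J_{x_0})$, and one of $x_0,x_1$ satisfies (\ref{half}).

By Theorem \ref{subsets} again, choose $\Ga\subseteq\D_2$ whose stabiliser in $K/J$ is a $p'$-group. Let $y$ be $o+1_\Ga$ or $o+1_{\D_2\setminus\Ga}$, each with probability $\frac12$. Let $g$ be uniformly distributed in $K$, and put $z=(x^g,y)$. As $K_z$ stabilises $\Ga$, we have
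\[
\nu(K_z)=\nu(J_z)\le\nu(J_{x^g})=\nu(J_x),
\]
which gives (i). Part (ii) is clear for indices in $\D_2$. The distribution of $x^g$ is $K$-invariant, so each coordinate with index in $\D_1$ is uniformly distributed on $\F_p$.
\end{proof}

\begin{lemma}\label{affine}
Let $P$ be a group of permutations of $\Z/p^a\Z$ of the form $t\mapsto ut+c$ with $u\equiv1\bmod p$. Let $t$ be a random element of $\Z/p^a\Z$ which lies in each residue class modulo $p$ with probability at most $\frac12$. Then the expected value of $\nu(P_t)$ is at most $\nu(P)/2$.
\end{lemma}

\begin{proof}
Let $P$ contain $p^i$ translations, and let its cyclic group of multipliers $u$ have order $p^j$. Then $\nu(P)=i+j$ and $j<a$. Since $P_t$ embeds in the group of multipliers, $\nu(P_t)\le j$ for all $t$. So we may assume that $j>i$.

If $\nu(P_t)>i$, then $P_t$ contains an element with multiplier $1+p^{a-i-1}$. The constant terms $c$ of the elements of $P$ with this multiplier are all congruent modulo $p^{a-i}$, so the equation $p^{a-i-1}t+c=0$ confines $t$ to one residue class modulo $p$. Hence $\nu(P_t)\le i$ with probability at least $\frac12$, and the result follows.
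\end{proof}

\no {\bf Proof of Theorem \ref{monomial}}

\smallskip
Let $p^a$ be the $p$-part of $q-1$. The group $\Ga L_1(q)$ acts by affine maps on $\F_q^*/O_{p'}(\F_q^*)\cong\Z/p^a\Z$, and the kernel is a $p'$-group. Indeed, a scalar of order $p$ acts nontrivially. Any other element of order $p$ involves a field automorphism with fixed field $\F_{q_0}$, where $q=q_0^p$. Then $q_0\equiv1\bmod p$, so $p$ divides $(q-1)/(q_0-1)$, and the automorphism moves the Sylow $p$-subgroup of $\F_q^*$ nontrivially.

We may therefore replace $K$ by its image in ${\rm Aff}(\Z/p^a\Z)\wr\SSS_k$, and look for $t\in(\Z/p^a\Z)^k$ with $2\nu(K_t)\le\nu(K)$. Reduction modulo $p$ maps $K$ onto a group $\bar K\le AGL_1(p)\wr\SSS_k$, with kernel $P$, say. Let $z$ be given by Lemma \ref{colours} for $\bar K$, and let $t=(t_1,\ldots,t_k)$ be any lift of $z$.

Let $P^{(i)}$ be the group induced on the $i$-th coordinate by those elements of $P$ which act trivially on all earlier coordinates. Then $\nu(P)=\sum_i\nu(P^{(i)})$, and
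\[
\nu(K_t)\le\nu(\bar K_z)+\sum_{i=1}^k\nu\big((P^{(i)})_{t_i}\big).
\]
By Lemmas \ref{colours} and \ref{affine}, the right hand side has expected value at most $\frac12\nu(\bar K)+\frac12\nu(P)=\frac12\nu(K)$. So some value of $t$ is as required. \qed

\begin{remark}\label{three}
Theorems \ref{orbit} and \ref{monomial} fail for $p=3$. Let $L\le\Ga L_1(64)$ be generated by the nonzero cubes and the field automorphisms. It has order $126$ and orbits of lengths $1,21,42$. The soluble group $H=L\wr A\Ga L_1(8)$ is irreducible on $\F_{64}^8=\F_2^{48}$, with $O_3(H)\ne1$ and $|H|_3=3^{17}$. By \cite[Theorem 2]{GLPST}, every orbit of $A\Ga L_1(8)$ on subsets has length prime to $3$. Hence the orbit of a vector with no zero coordinate has $3$-part $3^8$. Every other orbit has $3$-part at most $3^7\cdot3$.
\end{remark}

\section{Tensor products: $\mathcal C_7$ case}\label{c7}

\begin{thm}\label{tensor}
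Let $A\le PGL_\delta(q)$ with $\delta\ge2$, and let $X$ be a $p$-soluble subgroup of $A\wr\SSS_m$, acting projectively on $(\F_q^\delta)^{\otimes m}$. Suppose that either $A$ has at least two orbits of good points, or $A$ is a $p'$-group. Then $X$ has a good point.
\end{thm}

\begin{proof}
In the first case let $\langle u\rangle,\langle u'\rangle$ be good points in different orbits, and choose $\Ga\subseteq\{1,\ldots,m\}$ by applying Theorem \ref{subsets} to the image of $X$ in $\SSS_m$. Put $w_i=u$ for $i\in\Ga$ and $w_i=u'$ otherwise. A nonzero pure tensor determines its factors up to scalars. So a $p$-element fixing $\langle w_1\otimes\cdots\otimes w_m\rangle$ stabilises $\Ga$, hence lies in $A^m$ and fixes each $\langle w_i\rangle$, and is trivial.

In the second case we may assume that $p$ divides $|X|$. Each element of order $p$ has a $p$-cycle on the factors, so $m\ge5$. After a suitable identification of the factors in this cycle, the element is as in Lemma \ref{shift}. Also $m!\le2^{m(m-1)/2}\le q^{m(m-1)/6}$, whence
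\[
\log_q|X|\le m(\delta^2-1)+\tfrac16m(m-1)\le\tfrac35\delta^m .
\]
Now Lemma \ref{cover} applies.
\end{proof}

\section{Groups of extraspecial type: $\mathcal C_6$ case}\label{c6}

Let $s$ be a prime dividing $q-1$, and let $e=s^m>1$. Let $E\le GL_e(q)$ have centre $Z=\F_q^*$, with $M=E/Z$ elementary abelian of order $e^2$. Then coset representatives for $Z$ in $E$ form a basis of the algebra of $e\times e$ matrices, and commutation defines a non-degenerate symplectic form on $M$. The group $M$ is its own centraliser in $PGL_e(q)$.

\begin{thm}\label{extra}
Let $M\trianglelefteq X\le PGL_e(q)$, where $X$ is $p$-soluble and $M$ is a completely reducible $X$-module. Then $X$ has a good point.
\end{thm}

Note that $X/M\le Sp_{2m}(s)$, so $|X|<s^{2m^2+3m}$, and that $O_s(X/M)=1$.

\begin{lemma}\label{eig}
Let $x\in X$ have order $p$. The eigenspaces of $x$ have dimension at most $2e/5$. If $e=p$, then $x\in M$.
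\end{lemma}

\begin{proof}
If $x\in M$, then some element of $E$ conjugates a preimage of $x$ to its multiple by a scalar of order $p$. So there are $p$ eigenspaces, all of the same dimension.

Let $x\notin M$, and put $c=|C_M(x)|$. We claim that $e^2/c\ge16$. If $s\ne p$, then $[M,x]$ is non-degenerate, so $e^2/c$ is a square, greater than $1$ and congruent to $1$ modulo $p$. It is therefore at least $(p-1)^2$. If $s=p$, then $x$ has a Jordan block of size at least $p-1$ on $M$, by Theorem B of Hall and Higman \cite{HH}. Thus $e^2/c\ge p^{p-2}$, which proves the claim and also shows that $e\ne p$.

Let $m_1,\ldots,m_p\ge0$ be the multiplicities of the $p$ possible eigenvalues of a preimage of $x$. Conjugation by $x$ acts monomially on the above basis of the matrix algebra. Hence $\sum m_j^2$, the dimension of the centraliser of $x$ in this algebra, is at most the number $c+(e^2-c)/p$ of orbits of $x$ on $M$. The numbers $y_j=m_j-e/p$ thus satisfy $\sum y_j=0$ and $\sum y_j^2\le(1-\frac1p)c$. By the Cauchy--Schwarz inequality, $y_j^2\le(1-\frac1p)\sum_i y_i^2$. Therefore
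\[
m_j\le\frac ep+\Big(1-\frac1p\Big)\frac e4\le\frac{2e}5. \qedhere
\]
\end{proof}

\no {\bf Proof of Theorem \ref{extra}}

\smallskip
We may assume that $p$ divides $|X|$, so that $e\ge4$. We verify the numerical hypothesis of Lemma \ref{cover}. The inequality $|X|\le\frac85q^{3e/5}$ holds in each of the following cases:
\[
\begin{array}{|l|l|l|l|}
\hline
s & e & q & \hbox{bound for }|X|\\
\hline
2 & e\ge32 & q\ge11 & 2^{2m^2+3m}\\
3 & e=9 & q\ge16 & 81\cdot51840\\
3 & e\ge27 & q\ge16 & 3^{2m^2+3m}\\
s\ge5 & e\ge11 & q>s & s^{2m^2+3m}\\
\hline
\end{array}
\]
If $e=5$ or $7$, then $p=e$. Here $N=p+1$ by Lemma \ref{eig}, and this is small enough.

This leaves $e=4,8,16$. Now $q\ge11$, and $|X/M|$ divides
\[
|Sp_8(2)|=2^{16}\cdot3^5\cdot5^2\cdot7\cdot17.
\]
A non-abelian chief factor $T^l$ of $X/M$ thus has $l\le2$. Also $p$ does not divide $|\Out(T)|$. For otherwise the field in Lemma \ref{simple} would contain $\F_{2^5}$, $\F_{2^7}$ or $\F_{3^5}$, and $|T|$ would be divisible by $31$, $127$ or $11$. Hence $Y=O^{p'}(X/M)$ centralises every non-abelian chief factor of $X/M$, and is soluble.

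By the theorem of P\'alfy and Wolf \cite[Theorem 3.5]{MW}, a soluble completely reducible subgroup of $GL(M)$ has order at most $\frac12|M|^{9/4}$. So all elements of order $p$ in $X$ lie in the preimage of $Y$, a group of order at most $\frac12e^{13/2}$.

If $e=16$, this gives $N\le2^{23}<\frac25\cdot11^{48/5}$. If $e=8$ and $p=7$, then $q\ge29$ and $N<2^{17}<\frac25\cdot29^{24/5}$. If $e=8$ and $p=5$, the subgroups of order $5$ are Sylow subgroups, and each centralises a subgroup of order $4$ in $M$. Hence
\[
N\le 8^{13/2}/40<19000<\tfrac25\cdot11^{24/5}.
\]
Finally, if $e=4$ then $p=5$ and $Y$ is a soluble subgroup of $Sp_4(2)\cong\SSS_6$ containing a $5$-cycle. Such a group lies in $AGL_1(5)$, so $N=16<\frac25\cdot11^{12/5}$. \qed

\section{Almost simple groups: $\mathcal C_9$ case}\label{c9}

\begin{thm}\label{almost}
Let $A\le PGL_\delta(q)$ be almost simple, with absolutely irreducible socle $S$. Suppose that $p$ divides $|A|$ but not $|S|$. Then $A$ has at least two orbits of good points.
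\end{thm}

\begin{proof}
By Lemma \ref{simple}, $S$ is of Lie type over $\F_Q$, where $Q=s^f$ and $p$ divides $f$; in particular $Q\ge32$. Let $\ell$ be its untwisted Lie rank. The subgroups of order $p$ in $A$ are conjugate, and we may take a generator $x$ of one of them to induce a field automorphism. Let $c\le\delta-1$ be the least codimension of an eigenspace of $x$.

There are at most $|A|/p$ subgroups of order $p$, each with at most $p$ eigenspaces. So the proportion of points which are not good is less than $|A|q^{-c}$. The proportion of points in any one orbit is less than $|A|q^{1-\delta}\le|A|q^{-c}$. It therefore suffices to prove that $2|A|\le q^c$.

If $\ell=1$, then $|A|\le fQ^3$. If $\ell\ge2$, the corresponding algebraic group has dimension at most $4\ell^2-2$, and $|A|\le6fQ^{4\ell^2-2}$. In both cases $2|A|\le Q^{4\ell^2}$, so we need only show that
\begin{equation}\label{need}
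c\ge4\ell^2\log_qQ.
\end{equation}

Suppose first that $s$ does not divide $q$. By \cite[Sections 3--5]{GS}, the group $\langle S,x\rangle$ is generated by $3$ conjugates of $x$ if $S=L_2(Q)$, by $n$ conjugates if $S$ is any other classical group with natural module of dimension $n$, and by $\ell+3$ conjugates if $S$ is exceptional. So $2\ell+1$ conjugates always suffice. They have no common eigenvector, whence $c\ge\delta/(2\ell+1)$. As $q\ge8$, inequality (\ref{need}) will follow from
\[
3\delta\ge4\ell^2(2\ell+1)\log_2Q.
\]
This holds by the bounds of \cite{LS} (see \cite[Table 5.3.A]{KL}). They give $\delta\ge(Q-1)/(2,Q-1)$ for $L_2(Q)$. For ${}^2B_2(Q)$ they give $\delta\ge(Q-1)\sqrt{Q/2}$, and here $Q\ge128$ because $5$ divides $|S|$. In all other cases they give $\delta\ge(Q^\ell-1)/2$.

Now suppose that $q=s^b$. By Steinberg's tensor product theorem (\cite{St}; see also \cite[\S5.4]{KL}), the module over $\overline{\F}_q$ is uniquely a product $\bigotimes_{i\in I}M_i^{(i)}$ of Frobenius twists of nontrivial restricted modules, with $I\subseteq\Z/f\Z$. (For the Suzuki and Ree groups the $M_i$ are taken from Steinberg's smaller set of restricted modules.) Twisting the module by a field automorphism translates $I$. Put $u=|I|$.

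Since the module is realised over $\F_q$, we have $I+b=I$. Hence $u\ge f/b=\log_qQ$. Since the module is $x$-invariant, $x$ permutes its factors in cycles of length $p$. Hence $u\ge5$, and the module has the form $U\otimes U^x\otimes\cdots\otimes U^{x^{p-1}}$. By Schur's lemma $x$ acts projectively as a cyclic shift of these $p$ factors, so $c\ge3\delta/4$ by Lemma \ref{shift}. Each $M_i$ has dimension at least $\ell+1$, and therefore
\[
c\ge\tfrac34(\ell+1)^u\ge4\ell^2u .
\]
This gives (\ref{need}).
\end{proof}

\section{Proof of Theorem \ref{orbit}}\label{mainpf}

We first combine the last three sections. The structure theory in the next proof is classical; compare \cite[\S1]{MW} and \cite[\S12]{GLPST}.

\begin{lemma}\label{primitive}
Let $W$ be a finite vector space over a prime field, and let $L\le GL(W)$ be $p$-soluble, irreducible and primitive, with a normal subgroup of order $p$. Then there are a subfield $F$ of $\End(W)$, normalised by $L$ and of order $q\equiv1\bmod p$, and a nonzero vector $w\in W$ whose stabiliser in $C_L(F)$ is a $p'$-group.
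\end{lemma}

\begin{proof}
Every normal subgroup of $L$ is homogeneous on $W$, and so spans a simple subalgebra of $\End(W)$. In particular the given subgroup of order $p$ spans a field. Let $F$ be maximal among the fields which contain this one and are normalised by $L$. Put $Z=F\setminus\{0\}$, replace $L$ by $LZ$, and let $C=C_L(F)$.

If $Z\le N\le C$ and $N\trianglelefteq L$, the centre of the algebra spanned by $N$ is $F$, by maximality. So this algebra is a full matrix algebra over $F$. In particular, every abelian normal subgroup of $L$ inside $C$ lies in $Z$.

Let $E$ be the Fitting subgroup of $C$; thus $Z(E)=Z$. If $E$ had class $c\ge3$, then $\gamma_{c-1}(E)$ would be abelian and non-central. Hence $E/Z$ is abelian. Let $E_s/Z$ be a nontrivial Sylow $s$-subgroup of $E/Z$, of exponent $s^b$. If $b\ge2$, the $s^{b-1}$-th powers in $E_s$ would generate a non-central abelian normal subgroup. So $E_s/Z$ is a symplectic space over $\F_s$, and $s$ divides $q-1$. The radical of an $L$-invariant subspace has abelian preimage, and so is zero. Thus $E_s/Z$ is completely reducible under $L$, and hence under $C$.

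Each $E_s$ spans a full matrix algebra over $F$. So does each component of $C$, since the centre of its $F$-span is central in the $F$-span of the product of all the components. These algebras commute with one another, and $C$ permutes them. Grouping them into $C$-orbits, we obtain a decomposition
\[
W=W_1\otimes\cdots\otimes W_t\otimes U
\]
over $F$, in which $C$ preserves each factor and $U$ is a multiplicity space. Let $X_j$ be the image of $C$ in $PGL(W_j)$. The centraliser in $C$ of its generalised Fitting subgroup is $Z$, so $C/Z$ embeds in $X_1\times\cdots\times X_t$.

Each $X_j$ has a good point $\langle w_j\rangle$. If $W_j$ belongs to some $E_s$, this is Theorem \ref{extra}. Otherwise $W_j$ belongs to an orbit of $m$ components, and $X_j\le A\wr\SSS_m$, where $A$ is almost simple with absolutely irreducible socle. This socle is a $p'$-group, as $L$ is $p$-soluble. So Theorems \ref{tensor} and \ref{almost} apply.

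Put $w=w_1\otimes\cdots\otimes w_t\otimes u$ with $0\ne u\in U$. Then $C_w$ meets $Z$ trivially and fixes each $\langle w_j\rangle$, so it is a $p'$-group.
\end{proof}

Now let $H\le GL(V)$ be as in Theorem \ref{orbit}, and let $X\le H$. Take a minimal normal subgroup $R$ of $H$ inside $O_p(H)$, and a homogeneous component $V_1$ of $V$ for $R$. Then $R$ induces on $V_1$ a group of order $p$ with no nonzero fixed vector.

Choose a nonzero subspace $W\le V_1$ of least dimension such that $V_1$ is the direct sum of the translates of $W$ under the stabiliser of $V_1$. The group $L$ induced on $W$ by its stabiliser is then irreducible and primitive. An element of order $p$ which moves a summand has a nonzero fixed vector, so $R$ stabilises $W$. Hence $L$ has a normal subgroup of order $p$. Let $F$ and $w$ be given by Lemma \ref{primitive}.

Write $V=Wg_1\oplus\cdots\oplus Wg_k$ with $g_i\in H$, and transport the $F$-structure from $W$ to each $Wg_i$. As $L$ normalises $F$, every element of $H$ maps each summand semilinearly onto a summand. Let $Y_i=(Fw)g_i$, and let $K$ be the stabiliser in $X$ of the set $\{Y_1,\ldots,Y_k\}$.

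The group $K$ induces a subgroup of $\Ga L_1(q)\wr\SSS_k$ on $Y_1\oplus\cdots\oplus Y_k$. An element of the kernel of this action is $F$-linear on each $Wg_i$ and fixes $wg_i$, so the kernel is a $p'$-group. By Theorem \ref{monomial} there is a vector $v=v_1+\cdots+v_k$, with $0\ne v_i\in Y_i$, such that $2\nu(K_v)\le\nu(K)$.

Finally, $X_v$ permutes the vectors $v_i$, and hence the $F$-lines $Y_i$ which they span. Thus $X_v=K_v$, and $2\nu(X_v)\le\nu(K)\le\nu(X)$. Theorem \ref{orbit} is proved.

\section{Deduction of Theorems \ref{blocks}, \ref{counter} and Corollary \ref{degrees}}\label{ded}

\no {\bf Proof of Theorem \ref{blocks} }
We use induction on $|G|$, the case $G=1$ being trivial. The Frattini subgroup $\Phi$ of $G$ is a $p'$-group, and $O_p(G/\Phi)=1$ because $F(G/\Phi)=F(G)/\Phi$. By Lemma \ref{blocklem}(i) we may assume that $\Phi=1$.

Let $N$ be a minimal normal subgroup of $G$, so that $N$ is a $p'$-group. If $N$ is non-abelian, put $C=C_G(N)$. If $N$ is abelian, it has a complement $M$, and we put $C=C_M(N)$. In both cases $C\trianglelefteq G$, $O_p(C)=1$ and $NC_G(N)=N\times C$. By induction $C$ has a block $b_0$ with $2d(b_0)\le\nu(C)$. The group $H=G/(N\times C)$ acts on $\Irr(N)$, and it is enough to find $\theta\in\Irr(N)$ with
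\begin{equation}\label{theta}
2\nu(H_\theta)\le\nu(H).
\end{equation}
Indeed, $\{\theta\}\times b_0$ is a block of $N\times C$ of defect $d(b_0)$, and its stabiliser fixes $\theta$. By Lemma \ref{blocklem}(ii), a block of $G$ covering it has defect at most $d(b_0)+\nu(H_\theta)\le\nu(G)/2$.

Suppose that $N$ is abelian. Then $H$ is faithful and irreducible on $\Irr(N)$. If $O_p(H)\ne1$, Theorem \ref{orbit} gives (\ref{theta}). If $O_p(H)=1$, then $O_p(G/N)$ lies in $NC/N\cong C$ and so is trivial. In this case we apply induction to $G/N$ and use Lemma \ref{blocklem}(i).

Now let $N=S^k$ with $S$ non-abelian simple, so that $H\le\Out(S)\wr\SSS_k$. There is a nontrivial $\psi\in\Irr(S)$ whose stabiliser in $\Out(S)$ is a $p'$-group. This is clear if $\Out(S)$ is a $p'$-group. Otherwise $\Out(S)$ has a unique subgroup of order $p$ by Lemma \ref{simple}, and we need only show that an automorphism $x$ of order $p$ moves some irreducible character. If it did not, it would fix every conjugacy class, by Brauer's permutation lemma. As the class sizes are prime to $p$, the proper subgroup $C_S(x)$ would then meet every class, which is impossible.

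By Theorem \ref{subsets}, there is a partition $\{1,\ldots,k\}=\Ga_1\cup\Ga_2$ such that the stabiliser of $\Ga_1$ in the image of $H$ in $\SSS_k$ is a $p'$-group. Let $\theta_j\in\Irr(N)$ have factor $\psi$ in the positions in $\Ga_j$, and trivial factors elsewhere. By Lemma \ref{simple}, $H\cap\Out(S)^k$ has a unique Sylow $p$-subgroup $P$. A Sylow $p$-subgroup $P_j$ of $H_{\theta_j}$ lies in $P$, and is trivial in the positions in $\Ga_j$. Hence $P_1\cap P_2=1$ and $|P_1||P_2|\le|P|$. So one of $\theta_1,\theta_2$ satisfies (\ref{theta}). \qed

\medskip
\no {\bf Proof of Theorem \ref{counter} }
Here $p$ is any prime. We start from a well known type of group without blocks of defect zero. Choose a prime $q\equiv1\bmod 2p$, and let $W=\F_{q^p}$. Let $U$ be the group of $(q-1)$-th powers in $\F_{q^p}^*$. Its order $(q^p-1)/(q-1)$ is divisible by $p$ but not by $p^2$. Let $\sigma$ be the map $x\mapsto x^q$, and put
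\[
L=U\langle\sigma\rangle\le\Ga L_1(q^p),\qquad G_0=W\rtimes L .
\]
Thus $\nu(G_0)=2$.

The nontrivial irreducible characters of $W$ are the maps $\lambda_a:x\mapsto\zeta^{{\rm Tr}(ax)}$ with $a\ne0$, where $\zeta$ is a primitive complex $q$-th root of unity. The group $U$ permutes them semiregularly, and $\lambda_a$ is fixed by the element $x\mapsto a^{q-1}x^q$ of $L$. So the stabiliser of $\lambda_a$ in $L$ has order $p$, and the irreducible characters of $G_0$ over $\lambda_a$ have degree $|U|$. The other irreducible characters of $G_0$ are those of $L$, and have degree $1$ or $p$. No degree is divisible by $p^2$, so every block of $G_0$ has positive defect. (The direct powers of $G_0$ therefore attain the bound in Theorem \ref{blocks}.) Let $c$ be the number of blocks of $G_0$.

Let $k=p^t$ and $G=G_0\wr\SSS_k$, with base group $N=G_0^k$. The normal $q$-subgroup $W^k$ is self-centralising, so $O_p(G)=1$. Also
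\[
\nu(G)=2k+\frac{k-1}{p-1}.
\]

Let $B$ be any block of $G$, covering the block $b=b_1\times\cdots\times b_k$ of $N$. A defect group of $b$ has the form $D=D_1\times\cdots\times D_k$ with every $D_i\ne1$. An element centralising $D$ cannot move any factor of $N$, so $C_G(D)\le N$. By Lemma \ref{blocklem}(iii), $B$ is the only block covering $b$.

Choose characters $\theta_i\in\Irr(b_i)$ of height zero, with $\theta_i=\theta_j$ whenever $b_i=b_j$. The stabiliser of $\theta=\theta_1\times\cdots\times\theta_k$ is $NY$, where $Y\cong\SSS_{k_1}\times\cdots\times\SSS_{k_c}$ and $k_1,\ldots,k_c\ge0$ are the multiplicities of the blocks of $G_0$ among the $b_i$. Letting $Y$ permute the tensor factors, we extend $\theta$ to $NY$, and the extension induces an irreducible character $\chi$ of $G$. As $\chi$ lies over $\theta$, it belongs to $B$. Now $p^{d(B)}\ge(|G|/\chi(1))_p$, so
\[
d(B)\ge\sum_{i=1}^k d(b_i)+\nu(Y)\ge k+\nu(Y).
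\]
Moreover,
\[
\nu(Y)=\sum_{j=1}^c\sum_{i=1}^t\Big\lfloor\frac{k_j}{p^i}\Big\rfloor\ge\sum_{i=1}^t\Big(\frac k{p^i}-c\Big)=\frac{k-1}{p-1}-ct .
\]
Hence every block $B$ of $G$ satisfies
\[
\frac{d(B)}{\nu(G)}\ge\frac{pk-1-(p-1)ct}{(2p-1)k-1}.
\]
Since $c$ does not depend on $t$, the right hand side tends to $p/(2p-1)$ as $t\to\infty$. \qed

\medskip
\no {\bf Proof of Corollary \ref{degrees} }
Characters and Brauer characters of $G/O_p(G)$ inflate to $G$, and each $p$-regular class of $G/O_p(G)$ is the image of a $p$-regular class of $G$ whose size is a multiple of its own. So we may assume that $O_p(G)=1$. Let $B$ be the block given by Theorem \ref{blocks}. Then $p^{\nu(G)-d(B)}$ divides the degree of every irreducible ordinary or Brauer character in $B$. It also divides the size of a defect class of $B$, and such a class is $p$-regular \cite[Chapters 3 and 4]{Nav}. \qed

\end{document}
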